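\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Betti tables of stable sheaves with a free resolution of length one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Betti tables of length one belong to slope stable sheaves on $\PP^n$. For $n=2$ this is the problem of finding all Betti tables of stable sheaves on the plane. The zero blocks of a minimal resolution give explicit necessary inequalities. We prove that they are sufficient, in every rank, when the slope is an integer or its fractional part exceeds an explicit constant smaller than $1/(n-1)$. They are also sufficient for every slope when the normalized sheaf has at most $n$ sections. We determine exactly the slopes for which the inequalities characterize semistability, and we complete the classification in ranks less than $2n$ and in degrees congruent to $0$ or $\pm1$ modulo the rank.
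\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper determines, for a large set of slopes and in every rank, the Betti tables of the stable sheaves on $\PP^n$, $n\ge 2$, whose minimal free resolution has the form
\begin{equation}\label{res}
0\to \bigoplus_{j=1}^{m}\OO(-b_j)\xrightarrow{\ \varphi\ }\bigoplus_{i=1}^{m+r}\OO(-a_i)\to E\to 0 .
\end{equation}
Every torsion-free sheaf on the plane has such a resolution. We work over $\CC$, and (semi)stable always means torsion-free and slope (semi)stable.

\medskip\noindent
A \textit{Betti table} is a pair $\beta$ of nondecreasing sequences of integers $(a_i)$, $(b_j)$ as above, with $a_1<b_j$ for all $j$. Its rank is $r$, its degree is $d=\sum b_j-\sum a_i$, and its slope is $\mu=d/r$. Dr\'ezet and Le Potier \cite{DL} found the Chern characters of stable sheaves on the plane. The Betti table is a much finer invariant, which stratifies each moduli space, and one would like to know which strata are nonempty.

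\medskip\noindent
\textbf{Question 1:} \textit{Which Betti tables are those of (semi)stable sheaves?}

\medskip\noindent
Bohnhorst and Spindler \cite{BS} answered this for vector bundles of rank $n$: such a bundle is stable if and only if $a_1+\mu>0$. See \cite{DM,Z} for the resulting strata in rank two on the plane. In higher rank this inequality is no longer enough. Zhang \cite{Z} classified the tables of vector bundles of any rank, without imposing stability. Stability has been studied for tables of particular shapes, such as Steiner bundles and other matrices whose entries all have one degree \cite{Bra,Hui,CHS}, and duals of syzygy bundles, where $m=1$ \cite{Bre,CMM,Coa}. Sheaves on the plane with nearly the largest possible number of sections are studied in \cite{CHR}. We do not know of an earlier criterion for tables of arbitrary shape in rank greater than $n$.

\medskip\noindent
There is a natural obstruction. A relation of degree at most $t+1$ involves only generators of degree at most $t$, so $\varphi$ is block triangular. The stability of $E$ then constrains the numbers
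\[
w(t)=\sum_{a_i\le t}(a_i+\mu)-\sum_{b_j\le t+1}(b_j+\mu),\qquad t\in\ZZ .
\]
We call $\beta$ \textit{admissible} if $a_1+\mu\ge0$ and $w(t)\ge 0$ for all $t$. We call it \textit{strictly admissible} if moreover $a_1+\mu>0$ and $w(t)>0$ for $a_1\le t<a_{m+r}$. For $r\ge2$, these conditions are necessary for semistability and stability, respectively (Proposition \ref{necessary}).

\medskip\noindent
\textbf{Question 2:} \textit{For which slopes is every admissible table the table of a semistable sheaf?}

\medskip\noindent
Twisting does not affect either question, so we assume that $\beta$ is \textit{normalized}, meaning $0\le\mu<1$. Let $s(\beta)$ be the number of $a_i$ equal to $0$. For an admissible table this is $h^0(E)$. Following Huizenga \cite{Hui}, set
\[
g(y)=\frac{1+y}{n+(n-1)y},\qquad \theta_0=0,\qquad \theta_{k+1}=g(\theta_k).
\]
The $\theta_k$ increase to the positive root $\theta_\infty$ of $(n-1)y(y+1)=1$. This root is irrational, and $\frac1n=\theta_1<\theta_\infty<\frac1{n-1}$. Put
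\[
\Phi_n=\{\theta_0,\theta_1,\theta_2,\dots\}\cup(\theta_\infty,1].
\]
On the plane the sequence is $0,\frac12,\frac35,\frac8{13},\dots$ and $\theta_\infty=\frac{\sqrt5-1}{2}$.

\begin{thmA}
Let $\beta$ be a normalized Betti table of rank $r\ge2$, degree $d$ and slope $\mu$.
\begin{enumerate}
\item[(a)] Assume that $\mu\in\Phi_n$ or $s(\beta)\le n$. Then $\beta$ is the table of a semistable sheaf on $\PP^n$ if and only if it is admissible.
\item[(b)] Assume that $\mu=0$, or $\mu>\theta_\infty$, or $s(\beta)\le n$, or that $\mu\in\Phi_n$ and $\gcd(r,d)=1$. Then $\beta$ is the table of a stable sheaf on $\PP^n$ if and only if it is strictly admissible.
\end{enumerate}
\end{thmA}

\noindent
The two terms of \eqref{res} are allowed to have summands in common. Since (semi)stability is open, the theorem also decides whether the general sheaf with table $\beta$ is (semi)stable. For matrices of linear forms, part (a) recovers Huizenga's theorem on the existence of semistable Steiner bundles \cite{Hui}.

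\medskip\noindent
Our second result concerns the slopes outside $\Phi_n$. Part (b) is the known instability of Steiner sheaves of these slopes \cite{Hui}, and we include its short proof. Together with Theorem A, it shows that the answer to Question 2 is exactly $\Phi_n+\ZZ$.

\begin{thmB}
Let $\beta$ be an admissible normalized table of rank $r\geq2$, degree $d$ and slope $\mu$.
\begin{enumerate}
\item[(a)] If $\theta_k<\mu<\theta_{k+1}$, then the general sheaf with table $\beta$ is torsion-free, and its Harder--Narasimhan slopes lie in $[\theta_k,\theta_{k+1}]$.
\item[(b)] If $\mu\notin\Phi_n$, then the table $\OO(-1)^d\to\OO^{r+d}$ is strictly admissible, but it is not the table of a semistable sheaf.
\item[(c)] If $d=1$, then $\beta$ is the table of a stable sheaf if and only if $\sum_j\binom{b_j+n}{n}\ge\sum_i\binom{a_i+n}{n}$.
\end{enumerate}
\end{thmB}

\begin{coro}
Theorems A and B determine all Betti tables of length one of stable sheaves on $\PP^n$ of rank $2\le r\le 2n-1$. They also determine them in every rank $r\ge 2$ when $d\equiv0,\pm1\pmod r$. In particular, they give all Betti tables of stable sheaves of rank three on the plane.
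\end{coro}

\begin{coro}
Let $h$ be a function with $(1-T)^{n+1}\sum_t h(t)T^t=\sum T^{a_i}-\sum T^{b_j}$, where $\beta=((a_i),(b_j))$ is a Betti table and $a_i\ne b_j$ for all $i,j$. Under the hypotheses of Theorem A (b), there is a stable sheaf $E$ with a resolution of length one and $h^0(E(t))=h(t)$ for all $t$ if and only if $\beta$ is strictly admissible.
\end{coro}

\noindent
We do not answer Question 1 in every case. When $s(\beta)>n$ and $d\geq 2$, we leave open semistability for $\mu\notin\Phi_n$, and stability for $\mu=\theta_k$ with $\gcd(r,d)>1$. On the plane these cases involve the fractal part of the classification in \cite{DL}.

\medskip\noindent
The proof of Theorem A goes as follows. We cut an admissible table into $r$ tables of twisted ideal sheaves, the $i$-th of degree $\lfloor i\mu\rfloor-\lfloor (i-1)\mu\rfloor$. We then glue these back together with block triangular matrices, as in the mapping cone description of Gaeta resolutions in \cite{LLR}. If $r$ and $d$ are coprime, each gluing joins two sheaves whose slopes are Farey neighbors. Extensions of this kind are a familiar source of stable sheaves; see \cite{NR} for curves and \cite{CH} for the plane. The main point is to find one which preserves the Betti table and does not split in codimension one. The constant $\theta_\infty$ appears in this count. If $r$ and $d$ are not coprime, the strict inequalities allow us to fill in the opposite corner of the matrix as well.

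\section*{Organization of the paper}
\noindent
Section \ref{prelim} collects facts on resolutions, Farey fractions and restriction to curves. In Section \ref{stair} we prove that the inequalities are necessary and cut admissible tables into pieces of rank one. Section \ref{glue} constructs the extensions. Theorems A and B and the corollaries are proved in Section \ref{main}, and Section \ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

\subsection{Minimal matrices}
Let $S=\CC[z_0,\dots,z_n]$, with irrelevant ideal $\mm$. A map between sums of line bundles is \textit{minimal} if its entries lie in $\mm$. The minimal maps with a given table form a vector space, and \textit{general} refers to this space. For a sheaf $E$ as in \eqref{res}, the cokernel of the map of free modules is $\Gamma_*(E)=\bigoplus_t H^0(E(t))$, because $n\ge2$.

\medskip\noindent
The cokernel of an injective map of vector bundles is torsion-free if the map drops rank in codimension at least $2$. It is reflexive if the map drops rank in codimension at least $3$. In flat families of torsion-free sheaves, (semi)stability and the conditions $\mu_{\max}\le c$ and $\mu_{\min}\ge c$ are open; see \cite[\S2.3]{HL}.

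\begin{lem}\label{cancel}
Let $\widetilde\beta$ be obtained from $\beta$ by adding the same sum of line bundles $G$ to both terms. If some sheaf with table $\widetilde\beta$ has a property which is open in flat families, then so does some sheaf with table $\beta$.
\end{lem}
\begin{proof}
Add $t\cdot\mathrm{id}_G$ to the minimal matrix. For $t\neq0$ the block $G\to G$ is invertible, and eliminating it leaves a minimal matrix with table $\beta$.
\end{proof}

\subsection{Farey fractions}\label{farey}
Reduced fractions $d'/r'<d''/r''$ are \textit{neighbors} if $r'd''-r''d'=1$. A reduced fraction $\mu=d/r\in(0,1)$ has a unique pair of \textit{parents}: neighbors $\mu'=d'/r'<\mu''=d''/r''$ with $(r,d)=(r',d')+(r'',d'')$. The triangle with vertices $(0,0)$, $(r',d')$, $(r,d)$ contains no other lattice point. Hence
\begin{equation}\label{christoffel}
\lfloor i\mu\rfloor=\lfloor i\mu'\rfloor\quad(0\le i\le r'),\qquad
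\lfloor (r'+j)\mu\rfloor=d'+\lfloor j\mu''\rfloor\quad(0\le j\le r'').
\end{equation}
This is the standard factorization of a Christoffel word \cite{BLRS}. We also use that pairs of neighbors do not cross: if $p<q$ are neighbors, then every neighbor of a fraction in $(p,q)$ lies in $[p,q]$.

\medskip\noindent
The function $g$ is increasing for $y\ge0$, and $g(y)<y$ for $y>\theta_\infty$. It is given by an integer matrix of determinant one. So $\theta_k$ and $\theta_{k+1}$ are neighbors, and the denominators of the $\theta_k$ increase.

\begin{lem}\label{parents}
If $\mu\in\Phi_n\cap(0,1)$ is rational, then its parents satisfy $\mu'\in\Phi_n$ and $\mu''>\theta_\infty$.
\end{lem}
\begin{proof}
If $\theta_k<\mu'<\theta_{k+1}$, then $\mu''\le\theta_{k+1}$ and so $\mu\notin\Phi_n$. This proves the first claim. The second is clear unless $\mu=\theta_k$. In that case $\theta_{k+1}$ is a neighbor of $\mu\in(\mu',\mu'')$, so $\theta_{k+1}\le\mu''$. Equality is impossible, because $\mu''$ has smaller denominator than $\mu$. Repeating the argument gives $\theta_j<\mu''$ for all $j$. Since $\theta_\infty$ is irrational, $\theta_\infty<\mu''$.
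\end{proof}

\subsection{Restriction to curves}
An open set $U\subset\PP^n$ is \textit{big} if its complement has codimension at least $2$.

\begin{lem}\label{curve}
Let $E_1,\dots,E_k$ be stable sheaves which are locally free on a big open set $U$, and let $\Lambda_{ij}\subset\Ext^1_U(E_i,E_j)$ be finite-dimensional subspaces. There is a smooth complete intersection curve $C\subset U$ such that each $V_i=E_i|_C$ is stable, $\Hom_U(E_i,E_j)=\Hom(V_i,V_j)$, and $\Lambda_{ij}$ injects into $\Ext^1(V_i,V_j)$.
\end{lem}
\begin{proof}
We cut successively by general hypersurfaces of large degree. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL}, each such restriction preserves stability.

A vector bundle $G$ on $U$ extends to a reflexive sheaf. On a smooth projective variety of dimension at least $2$, the very negative twists of a reflexive sheaf have no $H^0$ or $H^1$, and its restriction to a general hypersurface is reflexive. So we can arrange that $H^0(U,G)=H^0(C,G|_C)$ for any finite list of bundles $G$.

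Include in the list $\OO$, the bundles $G=E_i^*\otimes E_j$, and the universal extensions $0\to G\to\widetilde G\to\Lambda_{ij}\otimes\OO_U\to0$. A class $\lambda\in\Lambda_{ij}$ which vanishes on $C$ lifts to a section of $\widetilde G|_C$. It then lifts to a section of $\widetilde G$, so $\lambda=0$.
\end{proof}

\noindent
Conversely, suppose that a torsion-free sheaf restricts to a stable bundle on one smooth complete intersection curve. Then it does so on the general curve of that type, and therefore it is stable.

\begin{lem}\label{deform}
Let $V_t$ be a one-parameter family of bundles on a smooth projective curve, with $V=V_0$ polystable and Kodaira--Spencer class $\xi\in\Ext^1(V,V)$. Suppose that $\xi$ has nonzero image in $\Ext^1(W,V/W)$ for every direct summand $0\ne W\ne V$. Then $V_t$ is stable for general $t$.
\end{lem}
\begin{proof}
Otherwise the general $V_t$ is semistable and has a proper nonzero subbundle of the same slope. The relative Quot scheme is proper, so after a base change $t=\tau^e$ there is a flat family $\mathcal W$ of such subsheaves over $\CC[[\tau]]$. Its central fiber $W$ has the slope of $V$, and is therefore a direct summand.

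The map $\operatorname{End}(V)\to\Hom(W,V/W)$ is onto. Hence the Quot scheme of $V$ is smooth at $W$ and agrees there with the orbit of $\Aut(V)$. Modulo $\tau^e$ the family $V_t$ is constant. So there is $\gamma\in\Aut(V)(\CC[[\tau]])$, with $\gamma\equiv1\bmod\tau$, such that $\gamma\mathcal W$ is constant modulo $\tau^e$.

Modulo $\tau^{e+1}$, the family is glued from constant ones by a cocycle $1+\tau^e\xi_{ij}$, which commutes with $\gamma$. To this order, $\gamma\mathcal W$ is locally the graph of $\tau^e u_i$ for maps $u_i:W\to V/W$. The image of $\xi$ is then the coboundary of $(u_i)$, a contradiction.
\end{proof}

\section{Admissible tables and staircases}\label{stair}

\subsection{The inequalities are necessary}

\begin{prop}\label{necessary}
The table of a semistable sheaf is admissible. The table of a stable sheaf of rank at least $2$ is strictly admissible.
\end{prop}
\begin{proof}
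The inclusion $\OO(-a_1)\subset E$ gives the condition on $a_1+\mu$. In particular $b_j+\mu>0$ for all $j$.

Let $Q$ be the cokernel of the block of $\varphi$ with rows $a_i>t$ and columns $b_j>t+1$. By minimality, $Q$ is a quotient of $E$. Keep a maximal set of generically independent columns of this block, and let $Q'$ be their cokernel. Then $Q'\to Q$ is onto with torsion kernel, so
\[
0\le\deg Q-\mu\rk Q\le\deg Q'-\mu\rk Q'\le\sum_{b_j>t+1}(b_j+\mu)-\sum_{a_i>t}(a_i+\mu)=w(t).
\]
Let $E$ be stable and $a_1\le t<a_{m+r}$. Then $\OO(-a_1)$ maps to zero in $Q$, so $\rk Q<r$. If $\rk Q>0$, the first inequality is strict. If $\rk Q=0$, then $Q'$ is the cokernel of a nonempty square minimal matrix, so $\deg Q'>0$. In both cases $w(t)>0$.
\end{proof}

\subsection{Staircases}
For $\mu=d/r\in[0,1]$ put $\delta_i=\lfloor i\mu\rfloor-\lfloor(i-1)\mu\rfloor\in\{0,1\}$.

\begin{definition}
A \textit{staircase} $\Sigma$ of type $(r,d)$ is a sequence of \textit{steps} $(\alpha_i,X_i)$, $1\le i\le r$, where $0\le\alpha_1\le\dots\le\alpha_r$ are integers and the $X_i$ are multisets of integers, such that
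\begin{enumerate}
\item[(i)] $X_i$ has $\alpha_i+\delta_i$ elements, all of them at least $\alpha_i$;
\item[(ii)] $x\le x'$ whenever $x\in X_i$, $x'\in X_j$ and $i<j$.
\end{enumerate}
It is \textit{linked} if, for every $1\le i<r$ with $i\mu\in\ZZ$, some element of $X_i$ is at least $\alpha_{i+1}$. We write $X=\bigsqcup X_i$, and we let $z(\Sigma)$ be the number of $\alpha_i$ equal to $0$. The table of $\Sigma$ is
\[
F_1=\bigoplus_{x\in X}\OO(-x-1)\longrightarrow F_0=\bigoplus_{i=1}^r\OO(-\alpha_i)\oplus\bigoplus_{x\in X}\OO(-x).
\]
\end{definition}

\noindent
This table has rank $r$ and degree $d$. We denote the generators of $F_0$ by $u_i$ and $v_x$, and we index the columns of a matrix by $X$. A \textit{general sheaf of $\Sigma$} is the cokernel of a general minimal map $F_1\to F_0$.

\medskip\noindent
There are two ways to cut a staircase into two staircases. We may cut after step $i$ if $i\mu\in\ZZ$. If $\gcd(r,d)=1$ and $r\geq2$, then by \eqref{christoffel} we may cut after step $r'$, and the slopes of the two pieces are the parents of $\mu$.

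\begin{prop}\label{expand}
Let $\beta$ be a normalized admissible table. After adding the same summands to both terms, $\beta$ becomes the table of a staircase $\Sigma$ with $z(\Sigma)\le s(\beta)$. If $\beta$ is strictly admissible, then $\Sigma$ is linked and $\alpha_1+\mu>0$.
\end{prop}
\begin{proof}
Set
\[
\rho_t=\#\{a_i\le t\}-\#\{b_j\le t\},\qquad r_t=\#\{a_i\le t\}-\#\{b_j\le t+1\},\qquad \nu_t=\min_{t'\ge t}r_{t'} .
\]
We claim that $r_t\ge0$ for all $t$. Otherwise take the least $t$ with $r_t<0$. For each $t'<t$, there are more $b_j$ in $(t'+1,t+1]$ than $a_i$ in $(t',t]$. So the $a_i\le t$ can be matched with distinct larger $b_j\le t+1$, with some $b_j$ left over. Since all $b_j+\mu$ are positive, this gives $w(t)<0$, a contradiction.

Thus $\nu_t$ is nondecreasing, equal to $0$ for $t<a_1$ and to $r$ for $t\ge a_{m+r}$. Let $\alpha_i=\min\{t:\nu_t\ge i\}$. Then $0\le a_1\le\alpha_i\le a_{m+r}$, and $\nu_0\le r_0\le s(\beta)$ of the $\alpha_i$ vanish. Let $X$ contain each integer $t$ with multiplicity $\rho_t-\nu_t$. In degree $t+1$, the resulting table has
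\[
\rho_t-\nu_t=\#\{b_j=t+1\}+(r_t-\nu_t)\ \text{ relations},\qquad \rho_{t+1}-\nu_t=\#\{a_i=t+1\}+(r_t-\nu_t)\ \text{ generators}.
\]
So it is obtained from $\beta$ by adding $r_t-\nu_t$ copies of $\OO(-t-1)$ to both terms, for each $t$. In particular $|X|=d+\sum\alpha_i$.

Let $0\le i<r$ and $t=\alpha_{i+1}-1$. Then $\nu_t<\nu_{t+1}$, so $r_t=\nu_t$, and the added summands do not change $w(t)$. Therefore
\begin{equation}\label{hall}
\#\{x\in X: x<\alpha_{i+1}\}=\sum_{\alpha_j\le t}(\alpha_j+\mu)-w(t)\le\sum_{j\le i}(\alpha_j+\mu).
\end{equation}
List $X$ in increasing order and divide it into consecutive groups $X_i$ of sizes $\alpha_i+\delta_i$. By \eqref{hall}, the elements smaller than $\alpha_{i+1}$ all lie in the first $i$ groups. So we obtain a staircase.

Let $\beta$ be strictly admissible. Then $\alpha_1+\mu>0$, and \eqref{hall} is strict for $i\ge1$. Indeed, if $\alpha_{i+1}=\alpha_1$ its left side is zero, and otherwise $a_1\le t<a_{m+r}$, so $w(t)>0$. When $i\mu\in\ZZ$, the right side is $|X_1|+\dots+|X_i|$, and $X_i$ is nonempty. So the largest element of $X_i$ is at least $\alpha_{i+1}$.
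\end{proof}

\subsection{The sheaves of a staircase}\label{sheaves}
For the $i$-th step, consider the minimal matrix with columns
\begin{equation}\label{step}
\ell_xv_x+f_xu_i,\qquad x\in X_i,
\end{equation}
where $\ell_x$ and $f_x$ are general forms of degrees $1$ and $x+1-\alpha_i$. Its maximal minors have no common factor. By the Hilbert--Burch theorem its cokernel is $\II_{Z_i}(\delta_i)$, where $Z_i$ has codimension $2$, or is empty if $X_i$ is. The generator $u_i$ maps to $\pm\prod\ell_x$.

\begin{lem}\label{general}
A general sheaf $E$ of a staircase is torsion-free, is generically generated by the $u_i$, and restricts to $\OO(1)^d\oplus\OO^{r-d}$ on a general line. It is reflexive if $X$ is empty, or if $r\ge2$ and $x\ge\alpha_2$ for all $x\in X$.
\end{lem}
\begin{proof}
The first three properties are open and hold for $\bigoplus\II_{Z_i}(\delta_i)$. For the last, we make a slightly more general computation, which is used again in \S\ref{backward}. Fix a nonzero form $q$, and consider the columns
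\begin{equation}\label{reflexive}
\ell_xv_x+qf_xu_1+f'_xu_2,
\end{equation}
with $\ell_x,f_x,f'_x$ general. A linear relation among them at a point involves only columns whose $\ell_x$ vanishes there. Three of the $\ell_x$ vanish together only in codimension at least $3$. If exactly one vanishes, a relation requires $\ell_x=qf_x=f_x'=0$. If exactly two vanish, it requires $\ell_x=\ell_y=q(f_xf'_y-f_yf'_x)=0$. So the rank drops in codimension at least $3$. Now take $q=1$.
\end{proof}

\section{Extensions which preserve the Betti table}\label{glue}

\noindent
Let $\varphi':F_1'\to F_0'$ and $\varphi'':F_1''\to F_0''$ be minimal matrices of staircases $\Sigma'$ and $\Sigma''$, with torsion-free cokernels $E'$ and $E''$. For a minimal map $\psi:F_1''\to F_0'$, the matrix
\[
\left(\begin{array}{c|c}\varphi'&\psi\\ \hline 0&\varphi''\end{array}\right)
\]
is minimal, and its cokernel is an extension of $E''$ by $E'$. Let $U$ be a big open set on which both sheaves are locally free, and let $[\psi]\in\Ext^1_U(E'',E')$ be the class of this extension. Then $[\psi]=0$ if and only if the induced map $F_1''\to E'^{**}$ equals $\sigma\varphi''$ for some $\sigma:F_0''\to E'^{**}$. We write $e(E'',E')$ for the dimension of the space of all classes $[\psi]$.

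\subsection{A dimension count}
Let $M=\Gamma_*(E')$ and $\overline M=M/\ell M$, where $\ell$ is a general linear form. Put
\[
H(t)=\dim\overline M_t,\qquad H^\circ(t)=\dim(\mm\overline M)_t .
\]
The module $\overline M$ is torsion-free over a polynomial ring in $n\ge2$ variables. Hence
\begin{equation}\label{growth}
H(t)\le H^\circ(t+1)\le H(t+1),\quad\text{and the first inequality is strict if } H(t)>0 .
\end{equation}
Indeed, equality would give $\ell_1\overline M_t=\ell_2\overline M_t$ for independent linear forms $\ell_1,\ell_2$, and then some $\ell_1-c\ell_2$ would kill a nonzero element. To the $i$-th step $(\alpha,X_i'')$ of $\Sigma''$ we attach the number
\[
c_i=\sum_{x\in X_i''}H^\circ(x+1)-h^0(E'^{**}(\alpha)).
\]

\begin{lem}\label{count}
For fixed $\varphi'$ and general $\varphi''$, we have $e(E'',E')\ge\sum_ic_i+\hom(E'',E'^{**})$. If $E'$ is reflexive, this holds for every $\varphi''$.
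\end{lem}
\begin{proof}
Let $N=\Gamma_*(E'^{**})$, and consider the linear map
\[
\Theta:\Hom(F_0'',E'^{**})\oplus\bigoplus_{x\in X''}(\mm M)_{x+1}\to\bigoplus_{x\in X''}N_{x+1},\qquad(\sigma,\psi)\mapsto\sigma\varphi''+\psi .
\]
Then $e(E'',E')=\rk\Theta-\hom(F_0'',E'^{**})+\hom(E'',E'^{**})$. So it suffices to show that
\[
\rk\Theta\ge\sum_{x\in X''}\big(\dim N_x+H^\circ(x+1)\big).
\]
If $N=M$, the right side is $\sum\dim(\mm M)_{x+1}$, and the inequality is clear. In general, by semicontinuity of the rank, we may specialize $\varphi''$ to the matrix with columns $\ell v_x$. The image of $\Theta$ becomes $\bigoplus_x(\ell N_x+(\mm M)_{x+1})$. The form $\ell$ is a nonzerodivisor on $N/M\subset\Gamma_*(E'^{**}/E')$, so $M\cap\ell N=\ell M$. Thus the summand indexed by $x$ has dimension $\dim N_x+H^\circ(x+1)$.
\end{proof}

\noindent
Suppose that $E'$ is reflexive. Then $h^0(E'(\alpha))=H(0)+\dots+H(\alpha)$. A step $(\alpha,X_i'')$ has $\alpha+\delta$ elements, all at least $\alpha$, so \eqref{growth} gives
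\begin{equation}\label{stepbound}
c_i\ge\alpha\big(H^\circ(\alpha+1)-H(\alpha)\big)+\delta H^\circ(1)-H(0)\ge\delta H^\circ(1)-H(0).
\end{equation}

\begin{lem}\label{threshold}
If $E'$ is reflexive, $z(\Sigma')>0$, $\mu'\le\mu''$ and $\mu''>\theta_\infty$, then $\sum c_i>0$.
\end{lem}
\begin{proof}
Let $z=z(\Sigma')$, and let $yz$ be the number of zeros in $X'$. These zeros belong to the first $z$ steps, which have $\lfloor z\mu'\rfloor$ elements in total. So $y\le\mu'\le\mu''$. The module $M$ has $z(1+y)$ generators of degree $0$ and $yz$ relations of degree $1$. Hence $H(0)=z(1+y)$ and $H^\circ(1)\ge z(n+(n-1)y)$. By \eqref{stepbound},
\[
\sum c_i\ge r''z\big(\mu''(n+(n-1)y)-(1+y)\big).
\]
This is positive because $g(y)\le g(\mu'')<\mu''$.
\end{proof}

\subsection{The first steps as a subsheaf}

\begin{prop}\label{forward}
Let a staircase $\Sigma$ be cut into an initial staircase $\Sigma'$ and a final staircase $\Sigma''$, with $\mu'\le\mu''$, $\mu'<1$ and $\mu''>0$. Assume that $\mu''>\theta_\infty$ or $z(\Sigma)\le n$. Choose $\varphi'$ general, and then $\varphi''$ general. Then $e(E'',E')\ge1$. If $E'^{**}\cong E''^{**}$, then $e(E'',E')\ge2$.
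\end{prop}
\begin{proof}
By Lemma \ref{count}, both claims follow once $\sum c_i>0$.

\medskip\noindent
\textit{Case 1: $z(\Sigma'')=0$.} General matrices restrict to general matrices on a fixed plane. Every minimal $\psi$ on the plane lifts to $\PP^n$, and $[\psi]=0$ on $\PP^n$ implies $[\psi]=0$ on the plane. An isomorphism of double duals also induces one on the plane. So we may assume $n=2$; this case will not use the hypothesis involving $\theta_\infty$ or $z(\Sigma)$.

Let $L$ be the line $\ell=0$. If $x\in X''$, then all generators of $M$ have degree at most $x$. The resolution of $\overline M$ therefore gives $H^\circ(x+1)=H(x+1)=r'(x+2)+d'$. By Lemma \ref{general},
\[
h^0(E'^{**}(\alpha))\le\sum_{t\le\alpha}h^0(E'|_L(t))=r'\binom{\alpha+2}{2}+d'(\alpha+2).
\]
For a step of $\Sigma''$ with $\alpha\ge1$ and $\alpha+\delta$ elements, it follows that
\[
c_i\ge\tfrac12r'(\alpha+2)(\alpha+2\delta-1)+(\delta-2)d'\ge3r'\delta-2d'.
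\]
Hence $\sum c_i\ge r'r''(3\mu''-2\mu')>0$.

\medskip\noindent
\textit{Case 2: $z(\Sigma'')>0$.} Now all $\alpha_i'$ vanish, and $X'$ is empty if $r'=1$. So $E'$ is reflexive by Lemma \ref{general}. If $\mu''>\theta_\infty$, apply Lemma \ref{threshold}.

Otherwise $z(\Sigma)\le n$, so both $r'$ and $z(\Sigma'')$ are at most $n-1$. Since $\mu'\le\theta_\infty<\frac1{n-1}$, we get $d'=0$ and $E'=\OO^{r'}$. Then $H(0)=r'$, $H^\circ(1)=nr'$ and $H^\circ(\alpha+1)-H(\alpha)\ge r'$. The first inequality of \eqref{stepbound} gives $\sum c_i\ge r'(nd''-z(\Sigma''))>0$.
\end{proof}

\subsection{The last steps as a subsheaf}\label{backward}
Extensions in the other direction are harder to find, since only one column of the off-diagonal block may be available. We first study that column.

\begin{lem}\label{top}
Let $\Sigma$ be a staircase with $\mu>0$, such that $\mu>\theta_\infty$ or $z(\Sigma)\le n$. Let $x$ be the largest element of $X_r$, and assume $x\ge1$. For general $\varphi$, let $K\subset S_{x+1}$ be the space of forms $f$ such that the map $F_1\to\OO$, equal to $f$ on the column $x$ and to zero on the others, factors through $\varphi$. Then $K\ne S_{x+1}$.
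\end{lem}
\begin{proof}
The space $K$ is a quotient of the space of maps $F_0\to\OO$ which kill all the other columns. Let $F$ be any sheaf with the table obtained by deleting the column $x$ and the generator $v_x$. By semicontinuity, $\dim K\le\dim S_x+\hom(F,\OO)$. We have $\dim S_{x+1}-\dim S_x=\binom{x+n}{n-1}>n$, so it suffices to construct $F$ with $\hom(F,\OO)\le n$.

Since $\mu>0$ we have $\delta_r=1$. After the deletion, the steps have degrees $\epsilon_i=\delta_i$ for $i<r$, and $\epsilon_r=0$. Start from $F^{(0)}=0$. We build $F=F^{(r)}$ by successive extensions
\[
0\to F^{(i-1)}\to F^{(i)}\to\II_{Z_i}(\epsilon_i)\to0,
\]
and we put $h_i=\hom(F^{(i)},\OO)$. Always $h_i\le h_{i-1}+1-\epsilon_i$. If the $i$-th step has a column $y$, we claim that we can arrange
\begin{equation}\label{drop}
h_i\le\max(h_{i-1}-n+1,0)+1-\epsilon_i .
\end{equation}

This is clear for $i=1$. For $i>1$, choose general points $p_1,\dots,p_{n-1}$ and generators $w_1,\dots,w_{n-1}$ of $F^{(i-1)}$, with repetitions allowed, such that the conditions $\tau(w_k)(p_k)=0$ have rank $\min(h_{i-1},n-1)$ on $\Hom(F^{(i-1)},\OO)$. In \eqref{step}, take $\ell_y$ and $f_y$ coprime and vanishing at all the $p_k$. Add $\sum q_kw_k$ to the column $y$, where the form $q_k$ vanishes at $p_l$ exactly when $l\ne k$. Such forms exist because $w_k$ has degree at most $y$, so that $\deg q_k\ge1$. If $\tau$ extends to $F^{(i)}$, then evaluating this column at $p_k$ gives $\tau(w_k)(p_k)=0$. This proves \eqref{drop}.

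If $\mu>\theta_\infty>\frac1n$, then any $n$ consecutive $\delta_i$ include a $1$. So $h_i=0$ whenever $\epsilon_i=1$, and $h_r\le n$. If $z(\Sigma)\le n$, then $h_i\le n$ for $i\le z(\Sigma)$. All later steps have a column, and \eqref{drop} preserves this bound.
\end{proof}

\begin{prop}\label{back}
Let $\Sigma$ be a linked staircase with $0<\mu<1$, such that $\mu>\theta_\infty$ or $z(\Sigma)\le n$. Let it be cut into an initial staircase $\Sigma_1$ and a final staircase $\Sigma_2$, both of slope $\mu$. Choose $\varphi_1$ general, and then $\varphi_2$ general, with cokernels $E_1$ and $E_2$. Then $e(E_1,E_2)\ge1$.
\end{prop}
\begin{proof}
The staircase $\Sigma_2$ has at least two steps. Let $u_1,u_2$ be the generators of the first two, and $a\le a'$ their degrees. Let $x$ be the largest element of the last step of $\Sigma_1$. Since $\Sigma$ is linked, $x\ge a$. Let $J$ be the multiset of elements of $\Sigma_2$ which are smaller than $a'$.

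\medskip\noindent
\textit{Case 1: $J$ is empty.} Then $E_2$ is reflexive, and we apply Lemma \ref{count} with $E'=E_2$ and $E''=E_1$.

Suppose $a\ge1$. Then $H(0)=0$ and $h^0(E_2(\alpha))\le\alpha H(\alpha)$. Each element $y$ of a step $(\alpha,X_i)$ of $\Sigma_1$ contributes $H^\circ(y+1)\ge H(\alpha)$ to $c_i$. For $y=x$ this is strict by \eqref{growth}, because $H(x)\ge H(a)>0$. So $\sum c_i>0$.

Suppose $a=0$. If $z(\Sigma)\le n$, then $\Sigma_1$ has at most $n-1$ steps, so $\mu\ge\frac1{n-1}$. Thus $\mu>\theta_\infty$ under either hypothesis, and Lemma \ref{threshold} applies.

\medskip\noindent
\textit{Case 2: $J$ is nonempty.} Then $J$ is contained in the first step of $\Sigma_2$, which has $a$ elements. So $1\le|J|\le a<a'$. By minimality, the columns indexed by $J$ involve only $u_1$ and the $v_y$ with $y\in J$. They define a subsheaf $\II_Z(k)\subset E_2$, where $k=|J|-a\le0$. The generator $u_1$ maps to a maximal minor $q$ of degree $|J|$. Let $Q=E_2/\II_Z(k)$. Pushing out along $\II_Z(k)\subset\OO(k)$ gives
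\[
0\to\OO(k)\to\widetilde E\to Q\to0 .
\]

Specialize the columns $y\notin J$ of $\varphi_2$ to $\ell_yv_y+f_yu_1+f'_yu_2$. Then $Q$ has a presentation of the form \eqref{step}, together with free generators, and $\widetilde E$ has one of the form \eqref{reflexive}. Hence, for general $\varphi_2$, the sheaf $Q$ is torsion-free and $\widetilde E$ is reflexive. In particular $\widetilde E=E_2^{**}$.

For $f\in S_{x+1-a}$, let $\psi_f$ send the column $x$ of $\Sigma_1$ to $fu_1$, and the other columns to zero. It is minimal because $x\ge a$. Suppose that $[\psi_f]=0$, so that $\psi_f=\sigma\varphi_1$ for a map $\sigma$ with values in $\widetilde E$. Then $\sigma$ induces a map $E_1\to Q$. This map is zero, because $E_1$ is generically generated in degrees at most $a$, while $Q$ is torsion-free and $H^0(Q(a))=0$. So $\sigma$ has values in $\OO(k)$. It follows that $qfS_{-k}\subset K$, where $K$ is the space of Lemma \ref{top} for $\varphi_1$.

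Thus $e(E_1,E_2)=0$ would imply $qS_{x+1-|J|}\subset K$. This is a closed condition on $\varphi_2$. As $\varphi_2$ varies, the values of $q$ include all products of $|J|$ linear forms, and these span $S_{|J|}$. Since $x\geq a\geq 1$, Lemma \ref{top} gives $K\ne S_{x+1}$. So the condition fails for general $\varphi_2$.
\end{proof}

\section{Proof of the main theorems}\label{main}

\subsection{Coprime rank and degree}

\begin{lem}\label{fareyext}
Let $0\to E'\to E\to E''\to0$ be an extension of semistable sheaves whose ranks and degrees satisfy $r'd''-r''d'=1$. If it does not split on any big open set, then $E$ is stable.
\end{lem}
\begin{proof}
Let $r$ and $d$ be the rank and degree of $E$. They are coprime, so it suffices to prove semistability. Put $\lambda(G)=r\deg G-d\rk G$, so that $\lambda(E')=-1$ and $\lambda(E'')=1$. A nonzero subsheaf of $E'$ has $\lambda\le-1$. A subsheaf of $E''$ has $\lambda\le1$, with equality only if it agrees with $E''$ on a big open set. So a subsheaf $G\subset E$ with $\lambda(G)>0$ meets $E'$ in zero and maps isomorphically to $E''$ on a big open set. This would split the extension there.
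\end{proof}

\begin{prop}\label{coprime}
Let $\Sigma$ be a staircase of type $(r,d)$ with $\gcd(r,d)=1$. If $\mu\in\Phi_n$ or $z(\Sigma)\le n$, then a general sheaf of $\Sigma$ is stable.
\end{prop}
\begin{proof}
We use induction on $r$. For $r=1$ the sheaf is torsion-free by Lemma \ref{general}. For $r\ge2$, cut $\Sigma$ into staircases $\Sigma'$ and $\Sigma''$ whose slopes are the parents of $\mu$. By Lemma \ref{parents}, both satisfy the hypothesis, and Proposition \ref{forward} applies to the cut. So there are stable sheaves $E'$ and $E''$ and a minimal $\psi$ with $[\psi]\ne0$. The extension has the table of $\Sigma$, and it is stable by Lemma \ref{fareyext}.
\end{proof}

\subsection{Arbitrary rank and degree}

\begin{prop}\label{linked}
Let $\Sigma$ be a linked staircase with $0<\mu<1$. If $\mu>\theta_\infty$ or $z(\Sigma)\le n$, then a general sheaf of $\Sigma$ is stable.
\end{prop}
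\begin{proof}
We use induction on $\gcd(r,d)$, starting from Proposition \ref{coprime}. Cut $\Sigma$ into staircases $\Sigma_1$ and $\Sigma_2$ of slope $\mu$. Both are linked. Choose $\varphi_1$ general, and then $\varphi_2$ general, so that $E_1$ and $E_2$ are stable.

By Propositions \ref{forward} and \ref{back}, there are minimal maps $\psi$ and $\psi'$ whose classes $\xi\in\Ext^1_U(E_2,E_1)$ and $\eta\in\Ext^1_U(E_1,E_2)$ are nonzero. If $E_1^{**}\cong E_2^{**}$, we identify the two sheaves on $U$. In that case $e(E_2,E_1)\ge2$, and we choose $\xi$ linearly independent of $\eta$. Let $E_t$ be the cokernel of the minimal matrix
\[
\left(\begin{array}{c|c}\varphi_1&t\psi\\ \hline t\psi'&\varphi_2\end{array}\right),
\]
and restrict it to a curve $C$ as in Lemma \ref{curve}. At $t=0$ we get $V=V_1\oplus V_2$. Up to sign, the Kodaira--Spencer class has off-diagonal components $\xi|_C$ and $\eta|_C$, and its diagonal components are zero.

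If $V_1\not\cong V_2$, the only proper nonzero summands of $V$ are $V_1$ and $V_2$, and Lemma \ref{deform} applies. If $V_1\cong V_2$, then the isomorphism extends to a map on $U$. Its determinant is a nonzero constant, so $E_1^{**}\cong E_2^{**}$. The summands of $V$ are then parametrized by $[p:q]\in\PP^1$, and the corresponding image of the Kodaira--Spencer class is $\pm(p^2\eta-q^2\xi)|_C\ne0$. In both cases $E_t|_C$ is stable for general $t$, and hence so is $E_t$.
\end{proof}

\begin{prop}\label{zero}
Let $\Sigma$ be a linked staircase of type $(r,0)$ with $r\ge2$ and $\alpha_1\ge1$. Then a general sheaf of $\Sigma$ is stable.
\end{prop}
\begin{proof}
Let $\varphi$ be the direct sum of the matrices \eqref{step}. Its cokernel is $\bigoplus\II_{Z_i}$, which is trivial on $U=\PP^n\setminus\bigcup Z_i$. Read the indices modulo $r$, and let $x_i$ be the largest element of $X_i$. Then $x_i\ge\alpha_{i+1}$ for every $i$. Let $\psi_i$ send the column $x_i$ to $q_iu_{i+1}$, where $q_i$ is a general form of degree $x_i+1-\alpha_{i+1}\ge1$. It defines a class $\xi_i\in H^1(U,\OO)$.

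We claim that the $\xi_i$ are linearly independent. Since all forms are general, there is a point $p$ such that the column $x_i$ of $\varphi$ vanishes at $p$, the image of $q_iu_{i+1}$ in $\OO$ does not vanish at $p$, and $p\notin Z_j$ for $j\ne i$. Let $\Omega$ be an affine neighborhood of $p$ disjoint from these $Z_j$. For $j\neq i$, the class $\xi_j$ extends to $\Omega$, so it vanishes on $\Omega\cap U$. If $\xi_i$ vanished there too, we would have $\psi_i=\sigma\varphi$ on $\Omega\cap U$. The map $\sigma$ extends to $\Omega$ by normality, and evaluating the column $x_i$ at $p$ gives a contradiction. This proves the claim.

Restrict the cokernel of $\varphi+t\sum\psi_i$ to a curve $C$ as in Lemma \ref{curve}. At $t=0$ we get $\CC^r\otimes\OO_C$. The Kodaira--Spencer class is $\pm\sum e_{i+1,i}\otimes\xi_i|_C$, where the $e_{i+1,i}$ are matrix units. For a summand $W\otimes\OO_C$, its image vanishes only if $W$ is invariant under every $e_{i+1,i}$. These generate the full matrix algebra, so $W=0$ or $W=\CC^r$. We conclude by Lemma \ref{deform}.
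\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem A]
The conditions are necessary by Proposition \ref{necessary}. Let $\beta$ be admissible, and let $\Sigma$ be the staircase of Proposition \ref{expand}. By Lemma \ref{cancel}, it suffices to find a (semi)stable sheaf with the table of $\Sigma$.

For (a), cut $\Sigma$ after every step $i$ with $i\mu\in\ZZ$. By Proposition \ref{coprime}, each piece is the staircase of a stable sheaf of slope $\mu$. The direct sum of these sheaves is semistable.

For (b), the staircase $\Sigma$ is linked and $\alpha_1+\mu>0$. Apply Proposition \ref{zero} if $\mu=0$, Proposition \ref{coprime} if $\gcd(r,d)=1$, and Proposition \ref{linked} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) Cut the staircase of $\beta$ into pieces of coprime type. Whenever a piece has slope strictly between the neighbors $\theta_k$ and $\theta_{k+1}$, cut it according to its parents, which lie in $[\theta_k,\theta_{k+1}]$. The process ends with pieces of slopes $\theta_k$ and $\theta_{k+1}$. Their general sheaves are stable by Proposition \ref{coprime}. The direct sum has the required property, which is open, and we apply Lemma \ref{cancel}.

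\medskip\noindent
(b) Strict admissibility is immediate. Let $\theta_k<\mu<\theta_{k+1}$, and write $\theta_k=d_0/r_0$ in lowest terms. By Proposition \ref{coprime} there is a stable sheaf $G$ with table $\OO(-1)^{d_0}\to\OO^{r_0+d_0}$. Every sheaf $E$ with the given table satisfies
\[
\hom(E,G)\ge(r+d)h^0(G)-d\,h^0(G(1))=rr_0\big(1+\theta_k-\mu(n+(n-1)\theta_k)\big).
\]
This is positive since $\mu<g(\theta_k)$. As $\mu(G)<\mu$, the sheaf $E$ is not semistable.

\medskip\noindent
(c) A stable sheaf of degree $1$ has no nonzero map to $\OO$. So the transpose of $\varphi$ is injective on global sections, which gives the inequality.

Conversely, the inequality is unchanged when we pass to the staircase $\Sigma$. We show by induction on $r\ge1$ that a staircase of type $(r,1)$ which satisfies it has stable general sheaf. If $z(\Sigma)\le n$, this is Proposition \ref{coprime}. Otherwise the first step is $E'=\OO$. The other steps form a staircase $\Sigma''$ of type $(r-1,1)$, which satisfies the inequality strictly. Its general sheaf $E''$ is stable by induction. For $E'=\OO$ we have
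\[
\sum c_i=\sum_{x\in X''}(\dim S_{x+1}-\dim S_x)-\sum_i\dim S_{\alpha_i''},
\]
which is the difference of the two sides of the inequality for $\Sigma''$. So $e(E'',\OO)\ge1$ by Lemma \ref{count}, and Lemma \ref{fareyext} finishes the induction.
\end{proof}

\begin{proof}[Proof of the corollaries]
Normalize the table. Theorem A covers $d=0$. Proposition \ref{necessary} and Theorem B (c) cover $d=1$. At $y=\frac2{2n-1}$ we have $(n-1)y(y+1)>1$, so $\frac2{2n-1}>\theta_\infty$. If $d\ge2$, and either $r\le2n-1$ or $d=r-1$, then $\mu\ge\frac2{2n-1}$ and Theorem A applies. This proves the first corollary.

The table of any sheaf with Hilbert function $h$ is obtained from $\beta$ by adding the same summands to both terms. So the second corollary follows from Lemma \ref{cancel} and Theorem A.
\end{proof}

\section{Explicit examples}\label{examples}

\subsection*{Rank three and degree zero on the plane}
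The following three tables have rank $3$ and slope $0$. All of them satisfy the inequality $a_1+\mu>0$ of Bohnhorst and Spindler, and Theorem A tells them apart.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Minimal free resolution & $\min_{1\le t\le4}w(t)$ & General sheaf\\ \hline
$\OO(-2)\oplus\OO(-6)^6\to\OO(-1)^3\oplus\OO(-5)^7$ & $1$ & stable\\
$\OO(-3)\oplus\OO(-6)^5\to\OO(-1)^3\oplus\OO(-5)^6$ & $0$ & semistable, not stable\\
$\OO(-4)\oplus\OO(-6)^4\to\OO(-1)^3\oplus\OO(-5)^5$ & $-1$ & unstable
\end{tabular}
\end{center}

\subsection*{A staircase of slope $2/3$}
Consider the table $\OO(-1)\oplus\OO(-3)\to\OO^4\oplus\OO(-2)$ on the plane. Its staircase has $\alpha=(0,0,0)$, $X_1=\emptyset$, $X_2=\{0\}$ and $X_3=\{2\}$. The three steps give the sheaves $\OO$, $\II_p(1)$ and $\II_Z(1)$, where $p$ is a point and $Z$ consists of three collinear points. The parents of $\frac23$ are $\frac12$ and $1$. The proof of Proposition \ref{coprime} glues the first two steps into $\mathcal T_{\PP^2}(-1)$, and then produces a stable sheaf with the given table as an extension
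\[
0\to\mathcal T_{\PP^2}(-1)\to E\to\II_Z(1)\to0 .
\]

\end{document}
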